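\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Sharp Sampling and Delay Margins for Asynchronous Sampled-Data Multi-Agent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how long the sampling intervals and delays may be in a network of linear subsystems with asynchronous sampling, time-varying delays, and multiplicative errors. Under the dissipation inequality assumed by Xiao, Shi, and Ren, we prove a less restrictive stability condition that also admits time-varying couplings. It rests on an exact inequality for a delayed sample-and-hold channel. For integrators with time-varying couplings, the condition is optimal without delays, and optimal up to a second-order relative error with delays. For constant couplings and general linear subsystems, we find the optimal condition to first order. For single integrators on any connected undirected graph, with sampling intervals at most $h$ and delays at most $\tau\le h/9$, consensus under every asynchronous schedule is equivalent to $\lambda_n(h+\tau)<2$, where $\lambda_n$ is the largest Laplacian eigenvalue. A three-agent example shows that this equivalence fails when $\tau$ is close to $h$.
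\end{abstract}

\section{Introduction}
In a digital network each sensor usually runs on its own clock, and its samples reach the controllers late and slightly corrupted. A feedback law designed for continuous measurements tolerates these effects when they are small, and the designer needs to know how small. Xiao, Shi, and Ren \cite{XSR} gave an explicit answer for interconnected linear subsystems. Given one dissipation inequality, stability follows from a scalar test on the largest sampling interval $h$, the largest delay $\tau$, and the relative measurement error. This paper looks for the best test of this kind.

{\it Literature Review:} Three lines of work bear on the question.

(1) Input-output methods. The map from the derivative of a signal to its sample-and-hold error has $L_2$ gain $2h/\pi$ when there is no delay \cite{Mirkin,LF}, and it is passive \cite{Fujioka}. The exact discrete-time gain is computed in \cite{WBHA}. With time-varying delays, the general estimate of \cite{KL} bounds the gain by $h+\tau$. Cantoni, Kao, and Fabbro \cite{CKF}, who treat a wider class of links, obtain the bound $2(h+\tau)/\pi+\sqrt{(h+\tau)\tau}$.

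(2) Networked control systems. Lyapunov methods give explicit sampling bounds \cite{NTC} and trade-off curves between $h$ and $\tau$ \cite{HTWN}. Later work covers asynchronous event triggering \cite{XSC}, cooperative output regulation \cite{YYC}, and further criteria for delayed nonlinear networks \cite{SLL}. These conditions are sufficient ones.

(3) Consensus of single integrators. Exact margins are known when all agents share one delay or one clock, since the network can then be diagonalized. In units of $1/\lambda_n$, the margin is $\pi/2$ for a constant delay \cite{OSM}, $3/2$ for a common time-varying delay \cite{BFT}, and $2$ for synchronous periodic sampling \cite{Xie}. For independent clocks there are sufficient conditions \cite{XSR,MXS}. It is noted in \cite{XSR} that no necessary and sufficient condition was available for the asynchronous delayed model, and we know of none since.

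{\it Contributions:} First, we find the exact $L_2$ bound for the error of a channel with aperiodic sampling, time-varying delays, and measurement errors. Periodic sampling with the largest delay turns out to be the worst case. The bound strengthens the main theorem of \cite{XSR} with no additional hypothesis (Theorem~\ref{th:main}).

Second, we prove converse results. For integrators with time-varying couplings, the new condition is optimal when $\tau=0$ and optimal up to a second-order relative error otherwise (Theorem~\ref{th:tv}). For constant couplings we determine the optimal condition to first order in all parameters (Theorem~\ref{th:const}).

Finally, we show that $\lambda_n(h+\tau)<2$ is necessary and sufficient for asynchronous consensus of single integrators on every connected graph when $\tau\le h/9$ (Theorem~\ref{th:cons}). The natural extension to all $\tau\le h$ is false (Theorem~\ref{th:tri}). We do not determine the ratio $\tau/h$ at which it first fails.

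Section II contains the stability theorem and its converses, and Section III treats consensus. Extensions, examples, and conclusions follow in Sections IV--VI. The longer proofs are in the Appendix.

{\it Notations:} $|\cdot|$ is the Euclidean or spectral norm, $\otimes$ is the Kronecker product, and $\one$ is the all-ones vector. The norm and inner product of $L_2$ are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$.

\section{Lyapunov-based asynchronous stability}
Consider $m$ subsystems with states $z_i(t)\in\R^N$ and dynamics
\begin{equation}\label{eq:sys}
\dot z_i(t)=Az_i(t)-\sum_{j=1}^m g_{ij}(t)K\hat z_j(t).
\end{equation}
The matrix $G(t)=[g_{ij}(t)]$ is bounded and piecewise continuous; in \cite{XSR} it is constant. Subsystem $i$ is sampled at increasing times $t^i_k\to\infty$. Its $k$th sample has error $e^i_k$ and takes effect at $a^i_k=t^i_k+\tau^i_k$, so that
\[
\hat z_i(t)=z_i(t^i_k)-e^i_k,\qquad t\in[a^i_k,a^i_{k+1}).
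\]
Let $z$ and $\hat z$ be the stacked vectors. The following two assumptions are those of \cite{XSR}.

\begin{assumption}\label{as:1}
For all $i$ and $k$: (1) $t^i_{k+1}-t^i_k\le h$; (2) $0\le\tau^i_k<t^i_{k+1}-t^i_k$; (3) $\tau^i_k\le\tau$; (4) $|e^i_k|^2\le\omega|\hat z_i(a^i_k)|^2$.
\end{assumption}

\begin{assumption}\label{as:2}
Along the solution considered, there is a lower bounded, locally absolutely continuous function $V(t)$ with
\begin{equation}\label{eq:V}
\dot V(t)\le-\mu|\hat z(t)|^2+\varepsilon|z(t)-\hat z(t)|^2,\qquad \mu,\varepsilon>0.
\end{equation}
\end{assumption}

Sampling times and delays satisfying (1)--(3) form an \emph{admissible schedule}. By (1) and (2) we may assume $\tau\le h$. Put
\[
H=h+\tau,\qquad \rho=\sqrt{\mu/\varepsilon},\qquad \sigma_A=|A|,\qquad \sigma=|K|\sup_t|G(t)|,
\]
and let $\lambda_{A_s}$ be the largest eigenvalue of $(A+A^T)/2$. After its two free parameters are optimized, the condition of \cite[Theorem 1]{XSR} reads
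\begin{equation}\label{eq:old}
e^{\lambda_{A_s}H}\Big(\sqrt\omega+H\sigma_A+\sqrt{7/3}\,H\sigma\Big)<\rho .
\end{equation}

To state the new condition, define
\[
\Delta(\nu)=2+2\cos\nu h-(2-\cos\nu\tau)\big(2+\cos\nu(h-\tau)\big),\qquad
\kappa(\nu)=\frac{\sin\nu h}{\nu h\,\Delta(\nu)} .
\]
Let $1/\gamma$ be the smallest positive zero of $\Delta$, and set
\[
\Gamma=\inf_{0<\nu<1/\gamma}\Big(\frac{\sigma^2}{\nu^2}+\omega\kappa(\nu)\Big)^{1/2},\qquad
\gamma_0=\Big(\tau^2+\tau h+\frac{h^2}{3}\Big)^{1/2},\qquad
M_A=\max_{0\le s\le H}|e^{As}|.
\]

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:1} and \ref{as:2}, $z(t)\to0$ if
\begin{equation}\label{eq:new}
M_A(\Gamma+\gamma_0\sigma_A)<\rho .
\end{equation}
In particular, this holds if
\begin{equation}\label{eq:simple}
M_A\Big(\sqrt\omega+\gamma_0\sigma_A+\big(\tau+2h/\pi\big)\sigma\Big)<\rho .
\end{equation}
\end{theorem}
\begin{IEEEproof}
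See the Appendix.
\end{IEEEproof}

\begin{remark}
\begin{enumerate}
\item[(1)] If $\lambda_{A_s}\ge0$, then $M_A\le e^{\lambda_{A_s}H}$. Also $\gamma_0\le0.764H$ and $\tau+2h/\pi\le0.819H$. Hence \eqref{eq:old} implies \eqref{eq:simple}, and the coefficient of $\sigma$ is divided by a factor between $1.86$ and $2.4$.
\item[(2)] If $\lambda_{A_s}<0$, it must be replaced by $0$ in \eqref{eq:old}. For example, $\dot z=-z-2\hat z$ satisfies \eqref{eq:V} with $V=z^2$ and $\mu=\varepsilon=2$. With $\tau=\omega=0$, \eqref{eq:old} holds for large $h$. Yet periodic sampling multiplies $z$ by $3e^{-h}-2<-1$ at each step.
\item[(3)] For $\omega=0$ we have $\Gamma=\gamma\sigma$, and $\gamma$ is the exact worst-case gain of the channel (Lemma~\ref{le:channel}). For $\tau=0$ it is the gain $2h/\pi$ of \cite{Mirkin}.
\end{enumerate}
\end{remark}

When $A=0$, condition \eqref{eq:new} is $\Gamma<\rho$. The next result shows how little room is left.

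\begin{theorem}\label{th:tv}
Let $h,\tau,\omega,\sigma$ be such that $\Gamma<1$. Suppose that $\rho<\Gamma\sqrt{1-\Gamma^2}$, or that $\tau=0$ and $\rho<\Gamma$. Then some system \eqref{eq:sys} with $A=0$, $K=I_2$, and $|G(t)|\le\sigma$ has a solution that satisfies Assumptions \ref{as:1} and \ref{as:2} and does not tend to zero.
\end{theorem}

A constant $G$ cannot reshape its input within a sampling interval, and the optimal constants are then smaller. With $b=\sigma_A+\sigma$, define
\[
\Gamma_0=\Big(\frac1h\int_\tau^{h+\tau}(\sqrt\omega+bs)^2ds\Big)^{1/2}
=\Big(\omega+\sqrt\omega\,b(h+2\tau)+b^2\gamma_0^2\Big)^{1/2}.
\]

\begin{theorem}\label{th:const}
Let $G$ be constant.
\begin{enumerate}
\item[(1)] Under Assumptions \ref{as:1} and \ref{as:2}, $z(t)\to0$ if $\Gamma_0\le\rho/(1+6\rho)$.
\item[(2)] There is an absolute constant $C_0$ with the following property. If $\rho<\Gamma_0(1-C_0\Gamma_0)$, then some system with $m=1$, $N=2$, and the given $\sigma_A,\sigma$ has a solution that satisfies both assumptions and does not tend to zero.
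\end{enumerate}
\end{theorem}

Both theorems are proved in the Appendix.

\begin{remark}
Thus the critical value of $\rho$ in the setting of \cite{XSR} is $\Gamma_0+O(\Gamma_0^2)$. For $A=0$ and time-varying couplings it is $\Gamma+O(\Gamma^3)$, and it equals $\Gamma$ if $\tau=0$ and $\Gamma<1$. The counterexamples construct $V(t)$ along a solution, as Assumption~\ref{as:2} permits. Additional structure can allow larger margins, as in the next section.
\end{remark}

\section{Asynchronous consensus}
Consider $n\ge2$ agents $\dot x_i=Ax_i+Bu_i$ on a connected undirected graph. Let $D$ be an incidence matrix, $L=DD^T$ the Laplacian, and $\lambda_n=|L|$. We study the two protocols of \cite{XSR}.

\subsection{Asynchronous sampling of relative states}
Here each edge has its own schedule. The edge states are $z=(D^T\otimes I_N)x$, and the protocol is $u=-(D\otimes K)\hat z$. Then $z$ obeys \eqref{eq:sys} with $G=D^TD$ and gain $BK$, so $\sigma=\lambda_n|BK|$. For stabilizable $(A,B)$, a gain $K$ and a quadratic $V$ satisfying \eqref{eq:V} are constructed in \cite[Section III-A]{XSR}.

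\begin{corollary}\label{co:rel}
Suppose that the edge dynamics satisfy Assumptions \ref{as:1} and \ref{as:2}, and that \eqref{eq:new} holds or $\Gamma_0\le\rho/(1+6\rho)$. Then $x_i(t)-\frac1ne^{At}\sum_jx_j(0)\to0$ for all $i$.
\end{corollary}
\begin{IEEEproof}
The mean $\bar x$ of the states satisfies $\dot{\bar x}=A\bar x$. Since $z\to0$ and the graph is connected, $x_i-\bar x\to0$.
\end{IEEEproof}

\subsection{Asynchronous broadcasting and the exact margin for integrators}
Now take single integrators ($N=1$, $A=0$, $B=K=1$) without measurement errors. If each agent broadcasts its state on its own schedule, then $\dot x=-L\hat x$. Both protocols therefore have the form
\begin{equation}\label{eq:int}
\dot z=-G\hat z,\qquad G=G^T\succeq0,\quad |G|=\lambda_n,
\end{equation}
with $(z,G)=(x,L)$ or $(z,G)=(D^Tx,D^TD)$. Both preserve the average of $x$, and in both cases average consensus is equivalent to $Gz\to0$. We call a protocol \emph{robust for $(h,\tau)$} if it reaches average consensus for every admissible schedule and initial state.

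\begin{theorem}\label{th:cons}
The following hold for either protocol on any connected graph.
\begin{enumerate}
\item[(1)] If $\tau\le h/9$, the protocol is robust for $(h,\tau)$ if and only if
\begin{equation}\label{eq:iff}
\lambda_n(h+\tau)<2 .
\end{equation}
\item[(2)] For every $\tau\le h$, \eqref{eq:iff} is necessary and $\lambda_nT_0<2$ is sufficient, where
\[
T_0=\tfrac12\Big(h+2\tau+\sqrt{h^2+8h\tau}\Big)\le\tfrac32(h+\tau).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $\tau=0$ follows easily from the computation behind the passivity result of \cite{Fujioka}. With delays, the same kind of argument gives $T_0$, which is about $h+3\tau$ for small $\tau$. To reach $h+\tau$ we use a multiplier containing a delay of exactly $h+\tau$. Multipliers and homotopy are classical tools \cite{ZF,MR}. The new ingredient is the inequality in Lemma~\ref{le:mult}(2).
\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{th:cons}]
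\emph{Necessity.} Suppose $\lambda_nH\ge2$. Start from an eigenvector of $G$ for $\lambda_n$ and give all channels the same schedule. If $\tau=0$, sampling with period $h$ multiplies the state by $1-\lambda_nh\le-1$ at each step. If $\tau>0$, sample at $jH$ with no delay and at $jH+h$ with delay $\tau-\delta_j$, where $0<\delta_j<\tau$ and $\lambda_n^2h\sum_j\delta_j<1$. This schedule is admissible. Over $[jH,(j+1)H]$ the state is multiplied by
\[
1-\lambda_n(H-\delta_j)-\lambda_n\delta_j(1-\lambda_nh)=1-\lambda_nH+\lambda_n^2h\delta_j .
\]
These factors have modulus at least $1-\lambda_n^2h\delta_j$, so their product does not tend to zero.

\emph{Sufficiency.} Let $(T,\cM)$ be the applicable pair in Lemma~\ref{le:mult}, so that $\lambda_nT<2$. In both cases $\ip{\cM u}{u}\ge\|u\|^2$ and $\|\cM\|\le3/2$. Shift time so that every channel has been updated by time $0$. Extend the schedules admissibly to the past, and extend functions in $L_2[0,\infty)$ by zero. Put $r_i(t)=t^i_k$ on $[a^i_k,a^i_{k+1})$ and
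\[
(\cE u)_i(t)=\int_{r_i(t)}^tu_i(s)\,ds .
\]
Then $\|\cE\|\le H$. For $\vartheta\in[0,1]$, let $\cP_\vartheta$ map $\eta\in L_2[0,\infty)$ to $u=\dot\xi$, where $\dot\xi=-\vartheta G(\xi-\eta)$ and $\xi(0)=0$. Since $\xi$ stays in the range of $G$, we have $\xi,u\in L_2$. On an eigenspace of $G$ with eigenvalue $l$, the transfer function of $\cP_\vartheta$ is $s\vartheta l/(s+\vartheta l)$. Hence $\cP_0=0$ and $\|\cP_\vartheta-\cP_{\vartheta'}\|\le\lambda_n|\vartheta-\vartheta'|$.

Put $f=\eta-\cE u$ and $y=\xi-\eta$. Then $u=-\vartheta Gy$ and $\xi_i\circ r_i=y_i+f_i$. The operator $\cM$ commutes with constant matrices. With $R=(\lambda_n\vartheta G-\vartheta^2G^2)^{1/2}$, it follows that
\[
\ip{\cM u}{u}+\lambda_n\ip{\cM u}{y}=-\ip{\cM Ry}{Ry}\le0 .
\]
Summing Lemma~\ref{le:mult} over the channels gives
\[
0\le T\ip{\cM u}{u}+2\ip{\cM u}{y+f}\le-(2/\lambda_n-T)\|u\|^2+3\|u\|\,\|f\| .
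\]
Thus $\|\eta\|\le\|f\|+H\|u\|\le C\|(I-\cE\cP_\vartheta)\eta\|$, with $C$ independent of $\vartheta$. The operator $I-\cE\cP_\vartheta$ is invertible at $\vartheta=0$. By this uniform bound, a Neumann series extends invertibility in steps of fixed length up to $\vartheta=1$.

Now take a solution of \eqref{eq:int} and let $\eta=z-\hat z$ on $[0,\infty)$. Then $\dot z=\cP_1\eta-Ge^{-Gt}z(0)$, and $\eta-\cE\dot z$ is bounded and vanishes for $t>H$. Therefore $(I-\cE\cP_1)\eta\in L_2$. This Volterra equation has at most one locally square-integrable solution, by Gronwall's inequality. So $\eta\in L_2$. Finally, $\frac{d}{dt}(Gz)=-G(Gz)+G^2\eta$ is exponentially stable on the range of $G$, and hence $Gz\to0$.
\end{IEEEproof}

Some restriction on $\tau/h$ is needed in part (1).

\begin{theorem}\label{th:tri}
On the complete graph with three vertices, for which $\lambda_n=3$, broadcasting is not robust for any $(h,\tau)$ with $\tau\le h$ sufficiently close to $(1/3,1/3)$. In particular, \eqref{eq:iff} is not sufficient on the whole range $\tau\le h$.
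\end{theorem}
\begin{IEEEproof}
We may assume $\tau<h$, decreasing $\tau$ slightly if necessary. All agents sample at the times $kh$, each with delay $0$ or $\tau$. Let the diagonal $0$--$1$ matrix $\Sigma_k$ mark the delayed agents, and write $x[k]=x(kh)$. Then
\[
x[k+1]=x[k]-L\big(hx[k]-\tau\Sigma_k(x[k]-x[k-1])\big).
\]
Here $L=3\Pi$, where $\Pi$ is the orthogonal projection onto $\one^\perp$. At the limit point $h=\tau=1/3$, the recursion on $\one^\perp$ becomes $x[k+1]=\Pi\Sigma_k(x[k]-x[k-1])$.

Let $q_i$ be the $i$th column of $\Pi$ and let $P_i=q_iq_i^T$. Choose
\[
\Sigma_0,\dots,\Sigma_4=0,\ I,\ \mathrm{diag}(0,1,1),\ \mathrm{diag}(1,0,1),\ I .
\]
From $x[0]=\xi\perp\one$ we obtain, in turn,
\[
0,\qquad -\xi,\qquad -(I-P_1)\xi,\qquad (I-P_2)P_1\xi,\qquad x[5]=Q\xi,\quad\text{where } Q=I-P_2P_1 .
\]
Repeating these five steps with agents $1$ and $2$ exchanged applies $Q^T$. The ten-step map on $\one^\perp$ is therefore $Q^TQ$.

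Since $|q_i|^2=2/3$ and $q_1^Tq_2=-1/3$, the vector $\xi=q_1+q_2$ satisfies $Q\xi=\xi+q_2/9$ and $\xi^Tq_2>0$. Thus $|Q\xi|>|\xi|$, and $Q^TQ$ has an eigenvalue greater than $1$. The ten-step map depends continuously on $(h,\tau)$, so it stays unstable near the limit point.
\end{IEEEproof}

\section{Extensions}
\subsection{Quantized and event-triggered sampling}
In \cite[Section IV]{XSR}, a logarithmic quantizer of level $\epsilon$ is reduced to Assumption~\ref{as:1} with $\omega=(\epsilon-1)^2$. Event triggering with dwell time $h$ is reduced to the same assumption with $\tau=0$. Theorems \ref{th:main} and \ref{th:const}(1) therefore apply to both schemes. For $\tau=0$, the formulas simplify to $\gamma=2h/\pi$ and $\kappa(\nu)=\tan(\nu h)/(\nu h)$.

\subsection{Saturation and packet loss}
The saturation scheme of \cite{XSR} multiplies each column of $G$ by a factor in $(0,1]$. Without input delay, it is covered directly by Theorem~\ref{th:main}.

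The sufficiency proof of Theorem~\ref{th:cons}(1) uses only three properties of a channel: samples take effect in order, each does so within time $H/10$, and the held sample is never older than $H$. Packet losses that respect these properties are allowed.

\section{Numerical Examples}
\begin{example}
The table lists the coefficient of $\sigma$, divided by $h$, that each estimate supplies when $A=0$ and $\omega=0$.
\begin{center}
\begin{tabular}{l|cccc}
$\tau/h$ & $0$ & $1/4$ & $1/2$ & $1$\\ \hline
Xiao, Shi, and Ren \cite{XSR} & 1.528 & 1.909 & 2.291 & 3.055\\
Cantoni, Kao, and Fabbro \cite{CKF} & 0.637 & 1.355 & 1.821 & 2.687\\
General delay bound \cite{KL} & 1.000 & 1.250 & 1.500 & 2.000\\
Exact gain $\gamma$ (Theorem \ref{th:main}) & 0.637 & 0.840 & 1.078 & 1.554\\
First-order value $\gamma_0$ for constant $G$ (Theorem \ref{th:const}) & 0.577 & 0.804 & 1.041 & 1.528
\end{tabular}
\end{center}
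\end{example}

\begin{example}
The quantized oscillators of \cite[Section V]{XSR} have $\lambda_{A_s}=0$, $M_A=\sigma_A=1$, $\omega=0.01$, and $\sigma\approx4.35$. The left side of \eqref{eq:old} is about $0.1+7.65H$, while that of \eqref{eq:simple} is at most $0.1+4.33H$. With the same $V$, Corollary~\ref{co:rel} raises the reported margin for $h+\tau$ from $0.017$ to about $0.030$.
\end{example}

\begin{example}
For single integrators on the graph used in \cite{XSR}, $2/\lambda_n\approx0.5528$, and the margin certified there is $h+\tau<0.0691$. By Theorem~\ref{th:cons}, the exact margin for $\tau\le h/9$ is $2/\lambda_n$, which is eight times larger. For every $\tau\le h$, the condition $h+\tau<0.368$ suffices.
\end{example}

\section{Conclusions}
An exact inequality for one delayed channel gives a less restrictive stability test for asynchronous networks, and converse examples identify the optimal leading constants. For single integrators with $\tau\le h/9$, independent clocks and delays give the same margin as the worst common schedule. Two questions remain open. One is the exact critical value of $\rho$ beyond the orders established in Theorems \ref{th:tv} and \ref{th:const}. The other is the largest ratio $\tau/h$ for which \eqref{eq:iff} is sufficient on every graph; it is at least $1/9$ and less than $1$.

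\section*{Appendix}
\subsection*{Preliminary lemmas:}
On $L_2[0,h]$, with $\|v\|_h^2=h^{-1}\int_0^hv^2$, define an operator and its adjoint by
\[
(\cT v)(x)=\int_0^xv+1_{\{x<\tau\}}\int_0^hv,\qquad (\cT^*E)(x)=\int_x^hE+\int_0^\tau E .
\]
The function $\cT v$ is the error of a channel with period $h$ and delay $\tau$ whose input has the $h$-periodic derivative $v$.

\begin{lemma}\label{le:per}
\begin{enumerate}
\item[(1)] $\|\cT\|=\gamma\le\tau+2h/\pi$.
\item[(2)] For $0<\nu<1/\gamma$, the equations
\begin{equation}\label{eq:Ev}
\bar E=1+\cT\bar v,\qquad \bar v=\nu^2\cT^*\bar E
\end{equation}
have a solution with $\bar E\ge1$, and the mean of $\bar E$ is $\kappa(\nu)$.
\item[(3)] $\Gamma=\max_{\|v\|_h\le\sigma}\|\sqrt\omega+\cT v\|_h$, and the maximum is attained at a continuous $v\ge0$. Consequently
\begin{equation}\label{eq:Gb}
\sqrt\omega+(\tau+h/2)\sigma\le\Gamma\le\sqrt\omega+\gamma\sigma .
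\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Wirtinger's inequality, $v\mapsto\int_0^xv$ has norm $2h/\pi$. The kernel of $\cT$ is pointwise at least as large, so $\|\cT\|\ge2h/\pi$. If $v$ is extended periodically, $\cT v$ is a rearrangement of $\int_0^{s-\tau}v+\int_{s-\tau}^sv$, $s\in[\tau,\tau+h)$. Hence $\|\cT\|\le2h/\pi+\tau$.

For $0<\nu<1/\|\cT\|$, the series $\bar E=\sum_{j\ge0}(\nu^2\cT\cT^*)^j1\ge1$ solves \eqref{eq:Ev}. Let $\bar\kappa$ be its mean. To compute $\bar\kappa$ we assume $0<\tau<h$; the endpoints follow by continuity.

The function $\zeta=\bar v+\ii\nu\bar E$ satisfies $\zeta'=\ii\nu\zeta$ on $(0,\tau)$ and on $(\tau,h)$. Write $\zeta(\tau+)=p+\ii q$, where $p=\bar v(\tau)=\nu^2h\bar\kappa$. From \eqref{eq:Ev},
\[
\zeta(0+)=\zeta(h-)+p,\qquad \mathrm{Re}\,\zeta(\tau-)=p,\qquad \mathrm{Im}\big(\zeta(\tau-)-\zeta(h-)\big)=q-\nu .
\]
With $\phi=\nu(h-\tau)$ and $\psi=\nu\tau$, these relations become
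\begin{align*}
p(\cos\nu h+\cos\psi-1)&=q\sin\nu h,\\
q(1+\cos\phi-\cos\nu h)-p(\sin\nu h+\sin\psi-\sin\phi)&=\nu .
\end{align*}
Eliminating $q$ and using $\phi+\psi=\nu h$ gives $p\Delta(\nu)=\nu\sin\nu h$. Thus $\bar\kappa\Delta(\nu)=\sin(\nu h)/(\nu h)$, which lies in $[2/\pi,1)$ because $\nu h<\pi/2$.

The compact self-adjoint operator $\cT\cT^*$ has a nonnegative kernel. It therefore has a nonnegative top eigenfunction, which is not orthogonal to $1$. By the spectral theorem, $\bar\kappa\to\infty$ as $\nu\uparrow1/\|\cT\|$. So $1/\|\cT\|$ is the first positive zero of $\Delta$. This proves (1) and (2).

The functional $\|\sqrt\omega+\cT v\|_h^2-\nu^{-2}\|v\|_h^2$ is concave. It is stationary at $v=\sqrt\omega\,\bar v$, where its value is $\omega\kappa(\nu)$. Hence the maximum in (3) is at most $\Gamma$.

If $\omega\sigma>0$, then $\|\bar v\|_h$ runs continuously from $0$ to $\infty$ as $\nu$ runs over $(0,1/\gamma)$. Choosing $\nu$ with $\sqrt\omega\|\bar v\|_h=\sigma$ gives equality. If $\omega=0$, use a nonnegative top eigenfunction of $\cT^*\cT$, and if $\sigma=0$, use $v=0$. The two bounds in \eqref{eq:Gb} follow from the choice $v\equiv\sigma$ and from the triangle inequality.
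\end{IEEEproof}

\begin{lemma}\label{le:channel}
Take one channel with an admissible schedule, numbers $c_k\ge0$, and a locally square-integrable $v\ge0$. On $[a_k,a_{k+1})$ put $c(t)=c_k$ and $E(t)=c_k+\int_{t_k}^tv$. Then for $0<\nu<1/\gamma$ and $t\ge a_0$,
\begin{equation}\label{eq:channel}
\int_{a_0}^tE^2\le\kappa(\nu)\int_{a_0}^tc^2+\frac1{\nu^2}\int_{t_0}^tv^2 .
\end{equation}
\end{lemma}

The inequality is exact. With period $h$, delay $\tau$, $c_k=1$, and $v=\bar v$, both sides grow by the same amount in each period. (For $\tau=h$ this schedule is a limit of admissible ones.)

\begin{IEEEproof}
We use a Schur test with weights taken from \eqref{eq:Ev}. Let $W(x)=\int_0^x\bar v$ and $h_k=t_{k+1}-t_k$. Define $\varphi(s)=\bar v(s-t_k)>0$ on $[t_k,t_{k+1})$, and $\Phi(t)=1+\int_{t_k}^t\varphi$ on $[a_k,a_{k+1})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
E(t)^2\le\Phi(t)\Big(c_k^2+\int_{t_k}^t\frac{v^2}{\varphi}\Big),\qquad t\in[a_k,a_{k+1}).
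\end{equation}
We integrate \eqref{eq:CS} and bound the coefficients of $v(s)^2$ and $c_k^2$.

Let $0\le x<h_k$. If $x\ge\tau_k$, then $\Phi(t_k+x)=1+W(x)$. Otherwise $x<\tau$ and $\Phi(t_k+x)=1+W(h_{k-1})+W(x)$. In both cases $\Phi(t_k+x)\le\bar E(x)$. The point $s=t_k+x$ contributes to \eqref{eq:CS} only for $t\in[s,a_{k+1})$. So the coefficient of $v(s)^2$ is at most
\[
\frac1{\varphi(s)}\Big(\int_x^h\bar E+\int_0^\tau\bar E\Big)=\frac1{\nu^2}.
\]

It remains to show that the mean of $\Phi$ over any initial part of $[a_k,a_{k+1})$ is at most $\kappa(\nu)$. As a function of $y=t-t_k$, $\Phi$ equals $1+W(\min\{y,h_k\})+W(\max\{y-h_k,0\})$, which is increasing. The mean is therefore at most the mean of this function over $[\min\{\tau,h_k\},h_k+\tau]$. Put
\[
F(x)=\frac1x\Big(\int_0^xW+\tau W(x)\Big).
\]
The latter mean is $1+F(h_k)$ if $h_k\ge\tau$, and at most $1+F(\tau)$ otherwise. Since $1+F(h)=\kappa(\nu)$, it suffices to prove that $F$ is nondecreasing on $[\tau,h]$. We have
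\[
x^2F'(x)=\int_0^x(s-\tau)\bar v(s)\,ds+\tau x\bar v(x).
\]
By \eqref{eq:Ev}, $\bar v$ is decreasing and $\bar v(0)\le2\bar v(\tau)$. So at $x=\tau$ the right side is at least $\tau^2(\bar v(\tau)-\bar v(0)/2)\ge0$. On $(\tau,h)$ its derivative is $x(\bar v(x)-\tau\nu^2\bar E(x))$. This is nonnegative because
\[
\bar v(x)\ge\nu^2\int_0^\tau\bar E\ge\nu^2\tau(1+W(h))\ge\nu^2\tau\bar E(x).
\]
Thus $F'\ge0$ on $(\tau,h)$.
\end{IEEEproof}

\begin{lemma}\label{le:seq}
Let $(u_j)_{j\in\mathbb Z}$ be real and square-summable, and let $\beta_j\in\{0,1\}$. Put $f_j=u_{j-1}+u_{j+1}$ and $\chi_j=\beta_{j-1}+\beta_j-1$. Let $w_j=\frac56,\frac1{24},\frac18$ when $\chi_j=1,0,-1$, respectively. Then
\[
\sum_j\Big(u_j^2-2\beta_ju_ju_{j+1}-\tfrac12\chi_ju_{j-1}u_j+w_jf_j^2\Big)\ge0 .
\]
\end{lemma}
\begin{IEEEproof}
Call $j$ of type X, Z, or Y when $\chi_j=1$, $0$, or $-1$. If $\beta_j=1$, then $j$ and $j+1$ have type X or Z. The coefficient of $u_ju_{j+1}$ outside the terms $w_jf_j^2$ is then $-5/2$ if $j+1$ has type X, and $-2$ otherwise. If $\beta_j=0$, both indices have type Y or Z. The coefficient is then $1/2$ if $j+1$ has type Y, and $0$ otherwise.

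We divide the sum among the indices. Indices of types X and Y receive, respectively,
\[
u_j^2-\tfrac54u_jf_j+\tfrac56f_j^2\ge\tfrac{17}{32}u_j^2,\qquad
u_j^2+\tfrac14u_jf_j+\tfrac18f_j^2\ge\tfrac78u_j^2 .
\]
This uses up the products between two indices of type X and between two of type Y. The rest goes to the indices of type Z.

For $j$ of type Z, let $y$ be the value at the neighbor joined to $j$ by $\beta=1$, and let $c$ be the value at the other neighbor. Put $\epsilon=1/4$ if $c$ has type Y and lies on the right, $\epsilon=-1/4$ if it has type Y and lies on the left, and $\epsilon=0$ if it has type Z. Let $k_\epsilon=\epsilon+\frac{13}2\epsilon^2$, which equals $\frac{21}{32}$, $\frac5{32}$, and $0$ in these three cases.

If $y$ has type Z, the two indices share $(u_j-y)^2$ equally, and $j$ receives
\[
\tfrac12(u_j-y)^2+\tfrac1{24}(y+c)^2+\epsilon u_jc
=\tfrac12(u_j-y+\epsilon c)^2+\tfrac1{24}(y+c+12\epsilon c)^2-k_\epsilon c^2\ge-k_\epsilon c^2 .
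\]

If $y$ has type X, then $j$ receives
\begin{equation}\label{eq:ZX}
u_j^2-\alpha u_jy+\epsilon u_jc+\tfrac1{24}(y+c)^2\ge-\tfrac14\alpha^2y^2-k_\epsilon c^2 .
\end{equation}
Here $\alpha=3/4$ and $\epsilon\in\{0,1/4\}$ if $y$ lies on the left, while $\alpha=5/4$ and $\epsilon\in\{0,-1/4\}$ if it lies on the right. To verify \eqref{eq:ZX}, minimize over $u_j$ and then over $y$. With $d=\alpha\epsilon/2$, the inequality reduces to $k_\epsilon-\epsilon^2/4-d-6d^2\ge0$. This is trivial for $\epsilon=0$. In the other two cases it reads
\[
\tfrac{41}{64}-\tfrac3{32}-6\big(\tfrac3{32}\big)^2\ge0,\qquad
\tfrac9{64}+\tfrac5{32}-6\big(\tfrac5{32}\big)^2\ge0,
\]
and both are true.

From its two neighbors, an index $j$ of type X thus loses at most $(\frac{25}{64}+\frac9{64})u_j^2=\frac{17}{32}u_j^2$. An index of type Y loses at most $(\frac{21}{32}+\frac5{32})u_j^2\le\frac78u_j^2$. The total is therefore nonnegative.
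\end{IEEEproof}

\begin{lemma}\label{le:mult}
Take one channel with an admissible schedule on $\R$, and let $r(t)=t_k$ on $[a_k,a_{k+1})$. Let $x$ be locally absolutely continuous, with $x$ and $u=\dot x$ in $L_2(\R)$. Then
\begin{equation}\label{eq:mult}
T\ip{\cM u}{u}+2\ip{\cM u}{x\circ r}\ge0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(1)] $T=T_0$ and $\cM=I$;
\item[(2)] $\tau\le h/9$, $T=H$, and $(\cM u)(t)=\frac54u(t)+\frac14u(t-H)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $s<t$, let $\beta(s,t)=1$ if $s>r(t)$ and $\beta(s,t)=0$ otherwise. Since $\ip{u}{x}=0$,
\begin{equation}\label{eq:ux}
\ip{u}{x\circ r}=-\iint_{s<t}\beta(s,t)u(s)u(t)\,ds\,dt .
\end{equation}

(1) Extend $\beta$ symmetrically. By Schur's test, it suffices to find $\varphi>0$ with $\int\beta(s,t)\varphi(s)\,ds\le T_0\varphi(t)$. If $\tau=0$, take $\varphi=1$. Otherwise put $p=(T_0-h+\tau)/(2\tau)$. For $t\in[t_k,t_{k+1})$, let $\varphi(t)=p$ if $t-t_k<\tau$, and $\varphi(t)=1$ if not.

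For such $t$, $\beta(\cdot,t)$ is supported in $[r(t),a_{k+1}]$. If $t-t_k\ge\tau$, then $r(t)=t_k$, and the integral is at most $h-\tau+2p\tau=T_0$. If not, then $r(t)\ge t_{k-1}$, and the integral is at most $2(h-\tau)+3p\tau$. This equals $pT_0$ because $T_0^2-(h+2\tau)T_0=\tau(h-\tau)$.

(2) Rescale time so that $H=1$ and $\tau\le1/10$. Then $t-1\le r(t)\le t$. Let $\Omega=\{(s,t):t-1<s<t\}$. In addition to \eqref{eq:ux}, we have
\[
\int u(t-1)x(r(t))\,dt=\int u(t-1)\big(x(r(t))-x(t-1)\big)dt=\iint_\Omega(1-\beta(s,t))u(t-1)u(s)\,ds\,dt .
\]
The left side of \eqref{eq:mult} is therefore the integral over $\Omega$ of
\[
\tfrac54u(t)^2+\tfrac14u(t)u(t-1)-\tfrac52\beta(s,t)u(s)u(t)+\tfrac12(1-\beta(s,t))u(t-1)u(s).
\]

We split $\Omega$ into chains. For $0<\xi<\xi'<1$, put $p_{2l}=\xi+l$ and $p_{2l+1}=\xi'+l$, $l\in\mathbb Z$. As $j$ and $(\xi,\xi')$ vary, the pairs $(s,t)=(p_j,p_{j+1})$ cover almost every point of $\Omega$ exactly once, and these maps preserve area. Note that $t-1=p_{j-1}$.

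Put $u_j=u(p_j)$ and $\beta_j=\beta(p_j,p_{j+1})$. The sequence $(u_j)$ is square-summable for almost every $(\xi,\xi')$. After shifting indices, the left side of \eqref{eq:mult} becomes
\[
\iint\sum_j\Big(u_j^2-2\beta_ju_ju_{j+1}-\tfrac12\chi_ju_{j-1}u_j+\tfrac18f_j^2\Big)d\xi\,d\xi' .
\]
By Lemma~\ref{le:seq}, this is at least
\[
\iint\sum_j\big(\tfrac18-w_j\big)f_j^2\,d\xi\,d\xi'
=\int\big(u(t)+u(t-1)\big)^2\Big(\tfrac18-\int_{t-1}^tw(s,t)\,ds\Big)dt .
\]
Here $w(s,t)$ is $\frac56$ if $\beta(t-1,s)=\beta(s,t)=1$, it is $\frac18$ if both vanish, and it is $\frac1{24}$ otherwise.

Fix $t$. If $w(\cdot,t)$ never equals $\frac56$, then $\int w\,ds\le\frac18$. Suppose that it does take this value. As $s$ increases, $\beta(t-1,s)$ is nonincreasing and $\beta(s,t)$ is nondecreasing, so the value $\frac18$ does not occur. Moreover, let $r(t)=t_k$. Then $w(s,t)=\frac56$ implies $s>t_k$ and $r(s)<t-1\le t_k$, so $s\in(t_k,a_k)$. This interval has length at most $1/10$. Hence
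\[
\int_{t-1}^tw(s,t)\,ds\le\frac1{10}\cdot\frac56+\frac9{10}\cdot\frac1{24}=\frac{29}{240}<\frac18 .
\]
This proves \eqref{eq:mult}.
\end{IEEEproof}

\subsection*{Proof of Theorem \ref{th:main}:}
Shift time so that every channel has been updated by time $0$, and renumber the samples so that $t^i_0$ is the first one in $[0,\infty)$. Let $\eta=z-\hat z$ and $u=-(G\otimes K)\hat z$. Write $\|\cdot\|_t$ for the norm of $L_2[0,t]$. Constants $C$ are independent of $t$ and absorb the initial intervals $[0,a^i_0]$.

\noindent(1) {\it The sampling error.} For $s\in[a^i_k,a^i_{k+1})$,
\[
\eta_i(s)=(e^{A(s-t^i_k)}-I)\hat z_i(s)+e^{A(s-t^i_k)}e^i_k+\int_{t^i_k}^se^{A(s-s')}u_i(s')\,ds' .
\]
Consequently,
\[
|\eta_i(s)|\le M_A\Big(\sigma_A(s-t^i_k)|\hat z_i(s)|+\sqrt\omega|\hat z_i(s)|+\int_{t^i_k}^s|u_i|\Big).
\]
On this interval $\hat z_i$ is constant, and $s-t^i_k$ starts at or below $\tau$ and ends at or below $H$. So, over any initial part of the interval, $s-t^i_k$ has mean at most $\tau+h/2$ and mean square at most $\gamma_0^2$. Apply Lemma~\ref{le:channel} to the last two terms, sum over $i$, and use $|u|\le\sigma|\hat z|$. By Minkowski's inequality,
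\begin{equation}\label{eq:eta}
\|\eta\|_t\le M_A\Big(\gamma_0\sigma_A+\sqrt{\omega\kappa(\nu)+\sigma^2/\nu^2}\Big)\|\hat z\|_t+C .
\end{equation}

\noindent(2) {\it Convergence.} Integrating \eqref{eq:V} gives
\begin{equation}\label{eq:diss}
\rho\|\hat z\|_t\le\|\eta\|_t+C .
\end{equation}
By \eqref{eq:new}, we can choose $\nu$ so that the coefficient in \eqref{eq:eta} is less than $\rho$. Then $\hat z,\eta\in L_2$. Hence $z,\dot z\in L_2$, which implies $z(t)\to0$. Finally, \eqref{eq:simple} implies \eqref{eq:new} by Lemma~\ref{le:per}. \hfill\IEEEQED

\subsection*{Proof of Theorem \ref{th:tv}:}
Put $\theta=1$ if $\tau=0$, and $\theta=\sqrt{1-\Gamma^2}$ otherwise. By Lemma~\ref{le:per}(3), there is a continuous $v\ge0$ with $\rho<\theta\|\sqrt\omega+\cT v\|_h$. This inequality is strict, so we may assume that $\tau<h$, and that $\|v\|_h<\sigma$ if $\sigma>0$.

Let $W(x)=\int_0^xv$ and $w=W(h)\le\sigma h$. By \eqref{eq:Gb}, $\sqrt\omega+w/2\le\Gamma<1$. Identify $\R^2$ with $\mathbb C$. Choose $d$ with $|d|=1$ and $\mathrm{Re}\,d=-(\sqrt\omega+w/2)$, and put
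\[
\zeta=\frac{1+(\sqrt\omega+w)d}{1+\sqrt\omega\,d}.
\]
Then $|\zeta|=1$ and $|\zeta-1|\le w/(1-\sqrt\omega)\le2\Gamma$. Define the continuous curve
\[
y(kh+x)=\zeta^k\big(1+d(\sqrt\omega+W(x))\big),\qquad k\in\mathbb Z,\quad 0\le x\le h .
\]
Sample it at the times $kh$, with delay $\tau$ and error $\sqrt\omega\,d\zeta^k$. The held value is $\hat y=\zeta^k$, so Assumption~\ref{as:1} holds.

At time $kh+x$, the error $|y-\hat y|$ is $\sqrt\omega+W(x)$ if $x\ge\tau$, and $|\sqrt\omega+w+\zeta W(x)|$ if $x<\tau$. For $p,q\ge0$,
\[
|p+\zeta q|^2=(p+q)^2-|\zeta-1|^2pq\ge(1-\Gamma^2)(p+q)^2 .
\]
Therefore $|y-\hat y|\ge\theta(\sqrt\omega+\cT v)(x)$.

Take as subsystems the $2l$ curves $y(t-jh/l)$ and $\ii y(t-jh/l)$, $0\le j<l$, with correspondingly shifted schedules. Let $\hat Z$ and $U$ be the real $2l\times2$ matrices whose rows are $\hat z_i$ and $\dot z_i$. Extending $v$ periodically, we have
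\[
\hat Z^T\hat Z=lI_2,\qquad U^TU=\sum_{j=0}^{l-1}v(t-jh/l)^2\,I_2 .
\]
The Riemann sums $l^{-1}\sum_jv(t-jh/l)^2$ converge to $\|v\|_h^2$ uniformly in $t$. So for large $l$, the matrix $G(t)=-U\hat Z^T/l$ satisfies $|G(t)|\le\sigma$. Since $U=-G\hat Z$, the curves solve \eqref{eq:sys}.

The function $\varepsilon|z-\hat z|^2-\mu|\hat z|^2$ is periodic with positive mean. Its integral $V(t)$ is thus lower bounded and satisfies \eqref{eq:V}. But $|y(kh)|\ge1-\sqrt\omega>0$, so $z$ does not tend to zero. \hfill\IEEEQED

\subsection*{Proof of Theorem \ref{th:const}:}
We use $\sqrt\omega\le\Gamma_0$ and $bH\le\sqrt3\,\Gamma_0$. The latter follows from $\gamma_0^2\ge H^2/3$.

\noindent(1) {\it Sufficiency.} Keep the conventions of the proof of Theorem~\ref{th:main}. Put $y=(I_m\otimes A-G\otimes K)z$ and $R=\|\hat z\|_t+\|\eta\|_t$. Then $\dot z=y+(G\otimes K)\eta$. Since $G$ is constant, $\|y\|_t\le bR$ and $\|\dot y\|_t\le b^2R$.

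Let $\bar y^i_k$ be the mean of $y_i$ over $[a^i_k,a^i_{k+1})\cap[0,t]$. For $s$ in this set,
\[
\eta_i(s)=\big[e^i_k+(s-t^i_k)\bar y^i_k\big]+\int_{t^i_k}^s(y_i-\bar y^i_k)+\int_{t^i_k}^s\big((G\otimes K)\eta\big)_i .
\]
We bound the norms of the three terms, stacked over $i$.

By the bounds on the mean and mean square of $s-t^i_k$, the first term has squared norm at most
\[
\omega\|\hat z\|_t^2+\sqrt\omega(h+2\tau)\|\hat z\|_t\|y\|_t+\gamma_0^2\|y\|_t^2\le\Gamma_0^2R^2 .
\]

For the second term, let $J^i_k=[t^i_k,a^i_{k+1})\cap[0,t]$. On this set $|y_i-\bar y^i_k|^2\le H\int_{J^i_k}|\dot y_i|^2$. Also $\int_{J^i_k}(s-t^i_k)^2ds\le H^3/3$, and for fixed $i$ each time lies in at most two of the sets $J^i_k$. The norm is therefore at most $\sqrt{2/3}\,H^2b^2R\le\sqrt6\,\Gamma_0^2R$.

By Lemma~\ref{le:channel} with $c_k=0$, the third term has norm at most $\gamma\sigma\|\eta\|_t\le\sqrt3\,\Gamma_0\|\eta\|_t$.

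Combining these bounds with \eqref{eq:diss},
\[
\|\eta\|_t\le\frac{\Gamma_0}{\rho}\Big((1+\sqrt6\,\Gamma_0)(1+\rho)+\sqrt3\,\rho\Big)\|\eta\|_t+C .
\]
If $\Gamma_0\le\rho/(1+6\rho)$, then $\Gamma_0(1+\rho)\le\rho$, and the coefficient is at most $(1+5.2\rho)/(1+6\rho)<1$. So $\eta,\hat z\in L_2$, and $z(t)\to0$ as before.

\noindent(2) {\it Counterexample.} By enlarging $C_0$, we may assume that $\Gamma_0>0$ is small. All implied constants below are absolute. Identify $\R^2$ with $\mathbb C$. For $|d|=1$, take $A=\sigma_Ad$, $K=-\sigma d$, and $G=1$, so that $\dot z=d(\sigma_Az+\sigma\hat z)$. Sample at the times $kh$ with delay $\tau'=(1-\Gamma_0)\tau$, and let each error be $\sqrt\omega\,d$ times the corresponding held value.

A solution with held values $\zeta^k$ has $z(kh)=(1+\sqrt\omega\,d)\zeta^k$. It exists if $\zeta=P+Q/\zeta$, where
\[
P=e^{\sigma_Adh}+\frac{\sigma d}{1+\sqrt\omega\,d}\int_{\tau'}^he^{\sigma_Ad(h-s)}ds,\qquad
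Q=\frac{\sigma d}{1+\sqrt\omega\,d}\int_0^{\tau'}e^{\sigma_Ad(h-s)}ds .
\]
Here $Q=O(\Gamma_0)$ and $P+Q-1=dbh(1+O(\Gamma_0))$. The root $\zeta$ near $1$ is continuous in $d$ and satisfies $(\zeta-1)(1+Q/\zeta)=P+Q-1$. Hence $\zeta=1+dbh(1+O(\Gamma_0))$. It follows that $|\zeta|\ge1$ at $d=1$ and $|\zeta|\le1$ at $d=-1$, so $|\zeta|=1$ for some $d$.

For this $d$, both $z$ and $\hat z$ are $1+O(\Gamma_0)$ on $[0,h+\tau']$. Thus $\dot z=db(1+O(\Gamma_0))$ there, and
\[
|z(s)-\hat z(s)|=(\sqrt\omega+bs)(1+O(\Gamma_0)),\qquad \tau'\le s<h+\tau' .
\]
So $|\hat z|=1$, while $|z-\hat z|$ is periodic with root mean square $\Gamma_0(1+O(\Gamma_0))$. This exceeds $\rho$ if $C_0$ is large enough. The integral of $\varepsilon|z-\hat z|^2-\mu|\hat z|^2$ then serves as $V(t)$, and $z$ does not tend to zero. \hfill\IEEEQED

\end{document}
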